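\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts, mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A decaying exponent for counting algebraic tori]{A decaying exponent for counting algebraic tori over $\bQ$ by Artin conductor}
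\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_n^{\tor}(X;H)$ count the $n$-dimensional tori over $\bQ$ with Galois image $H\le\GL_n(\bZ)$ and Artin conductor at most $X$. Its growth exponent is conjectured to be $1/a(H)$, where $a(H)$ is the least rank of $h-1$ for $1\ne h\in H$. We prove that the exponent is at most $C(\log 2n)^4/\sqrt{a(H)}$ for every primitive $H$, with $C$ absolute, and we give a bound of the same shape for arbitrary $H$. For primitive groups without large alternating composition factors, our exponent is $n^{-1/2+o(1)}$. The previous general bound gave an exponent of at least $n/2$ for these groups.
\end{abstract}
\maketitle

\section{Introduction} \label{Sec1}

\subsection{Counting algebraic tori with a given Galois image}

We fix an algebraic closure $\ol\bQ\subset\bC$ and, for each prime $p$, an embedding $\ol\bQ\hookrightarrow\ol\bQ_p$. The valuation $\ord_p$ is normalized by $\ord_p(p)=1$. All estimates are for $X\to\infty$. The letter $C$ denotes an absolute positive constant, which may change from line to line. The constants implied by $\ll$, $\asymp$ and $O$ may depend on the group $H$ under discussion.

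An $n$-dimensional torus over $\bQ$ is determined by the action of $G_\bQ$ on its character lattice. The image of this action is a finite subgroup of $\GL_n(\bZ)$, defined up to conjugacy, and the conductor of the torus is the Artin conductor of the action. Following Lee \cite{LeeA}, let $N_n^{\tor}(X)$ be the number of such tori, up to isomorphism, with conductor at most $X$. Let $N_n^{\tor}(X;H)$ count those whose image is conjugate to $H$. For $h\in H$ and $H\ne1$, put
$$
a(h):=\rank(h-1)\quad\text{and}\quad a(H):=\min_{1\ne h\in H}a(h).
$$
Lee conjectured that $N_n^{\tor}(X)\sim c_nX(\log X)^{n-1}$. He also formulated an analogue of Malle's conjecture \cite[Conjecture 3.3]{LeeA}, contained in a question of Ellenberg--Venkatesh \cite[Question 4.3]{EV05}. It predicts
\begin{equation} \label{eq1a}
N_n^{\tor}(X;H)\ll X^{1/a(H)+o(1)}.
\end{equation}

The only general result toward \eqref{eq1a} that we know of is also due to Lee \cite{LeeB}. If $H$ acts irreducibly on $\bQ^n$, his exponent is half the least size of an orbit of nonzero covectors. This number is at least $n/2$, and he shows that it is at most $\exp(C(\log 2n)^2)$.

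More is known for permutation representations, that is, for number fields counted by discriminant. Building on Ellenberg--Venkatesh \cite{EV06} and Couveignes \cite{Cou20}, Lemke Oliver--Thorne \cite{LOT22} obtained the exponent $C(\log n)^2$ for fields of degree $n$. Lemke Oliver \cite{LO23} obtained a bounded exponent for solvable groups and for groups of Lie type of bounded rank. Exponents tending to zero were found by Bhargava \cite{Bha25} and Lemke Oliver \cite{LO23, LO24} for certain large permutation representations, such as product actions and regular representations. Ben-Porath \cite{Ben26} has recently applied uniform Bombieri--Lang to the related problem of counting polynomials with a given Galois group. No Diophantine input of that kind is used here.

For a large irreducible group, $a(H)$ is often comparable to $n$. Then \eqref{eq1a} predicts an exponent of order $1/n$, while the known exponent grows with $n$. The purpose of this paper is to prove an exponent which decays.

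\subsection{Main results} \label{Sub12}

Let $H\le\GL_n(\bZ)$ be finite and nontrivial, and let $V=\bQ^n$. We call $H$ \emph{irreducible} if $V$ is irreducible over $\bQ$. In that case let $W$ be an irreducible constituent of $V_\bC$. The other constituents are Galois conjugates of $W$, so
\begin{equation} \label{eq1b}
a(h)=\frac{n}{\dim W}\rank\bigl((h-1)|_W\bigr).
\end{equation}
We call $H$ \emph{primitive} if, in addition, $W$ is not induced from a proper subgroup.

For any irreducible $H$ we can write $W=\Ind_{H_1}^HW_1$, where the image $\Gamma$ of $H_1$ in $\GL(W_1)$ is a nontrivial primitive linear group. Define
$$
a^*(H):=\frac{n}{\dim W}\min_{1\ne\gamma\in\Gamma}\rank(\gamma-1),
$$
taking the largest value if there are several choices. Thus $a^*(H)=a(H)$ when $H$ is primitive. For reducible $H$, let $a^*(H)$ be the minimum of $a^*$ over the images of $H$ in the nontrivial irreducible constituents of $V$.

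\begin{theorem} \label{thm1a}
There is an absolute constant $C>0$ such that every finite nontrivial subgroup $H$ of $\GL_n(\bZ)$ satisfies
$$
N_n^{\tor}(X;H)\ll_H X^{C(\log 2n)^4/\sqrt{a^*(H)}}.
$$
In particular, if $H$ is primitive, then $N_n^{\tor}(X;H)\ll_H X^{C(\log 2n)^4/\sqrt{a(H)}}$.
\end{theorem}

For every primitive group we therefore reach the square root of the conjectured exponent, up to a power of $\log n$. The invariant $a^*(H)$ is large unless $W$ is induced from small dimension or $\Gamma$ involves a very large alternating group.

\begin{corollary} \label{cor1b}
Let $H$ be irreducible, let $H_1$ and $\Gamma$ be as above, and put $n_1:=n/[H:H_1]$. Suppose that $m\ge9$ and that $\Gamma$ has no composition factor $A_j$ with $j>m$. Then
$$
N_n^{\tor}(X;H)\ll_H X^{C(\log 2n)^5\sqrt{m/n_1}}.
$$
\end{corollary}

If $H$ is primitive and $m=n^{o(1)}$, this exponent is $n^{-1/2+o(1)}$. Theorem \ref{thm1a} also shows that all the groups with $a^*(H)\ge 4C^2(\log 2n)^8$ together contribute $O_n(X^{1/2})$ tori, so they are negligible in Lee's conjecture on $N_n^{\tor}(X)$. We do not prove that conjecture, nor \eqref{eq1a}. When $a^*(H)$ is bounded, our exponent is $C(\log 2n)^4$. This still improves on \cite[Theorem 1.1]{LeeB}, but for $S_n$-fields it is weaker than \cite{LOT22}.

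The proof is organized around the following invariant, which measures how many elements of $H$ have small rank:
$$
\kappa(H):=\max_{1\ne h\in H}\frac{1}{a(h)}\log\bigl(2n\cdot\#\{g\in H:a(g)\le a(h)\}\bigr).
$$
The group theory that we need is contained in the next theorem.

\begin{theorem} \label{thm1c}
Let $H\le\GL_n(\bZ)$ be finite, nontrivial and irreducible.
\begin{enumerate}
\item We have $\kappa(H)\le C(\log 2n)^2/a^*(H)$.
\item There are positive integers $r,e\le C(\log 2n)^2$ and $H$-invariant polynomials $F_1,\ldots,F_{rn}$ on $V^r$, with integer coefficients and of degree at most $e$, whose Jacobian determinant is not identically zero.
\end{enumerate}
\end{theorem}

The arithmetic part of the paper is the following estimate.

\begin{theorem} \label{thm1d}
Let $H\le\GL_n(\bZ)$ be finite, nontrivial and irreducible, and put $\kappa=\kappa(H)$. The number of continuous surjections $G_\bQ\to H$ with Artin conductor at most $X$ is
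$$
\ll_H X^{C(\log 2n)^2(\sqrt\kappa+\kappa)}.
$$
\end{theorem}

As in Dummit \cite{Dum14} and Lee \cite{LeeB}, we attach to each surjection a short vector of its tuning lattice. Those papers then record a full system of invariants of the vector. We first confine the vectors to a small number of subvarieties of low dimension. For this we construct auxiliary polynomials on small balls, in the manner of Bombieri--Pila \cite{BP89} and Heath-Brown \cite{HB02}, and make them vanish to high order as in the Thue--Siegel method. The key point is that the ramified primes force the values of such a polynomial to be highly divisible. For a typical monomial this divisibility cancels the archimedean size. Only the fluctuation around the mean is lost, and this is the source of the square root.

Theorem \ref{thm1c} rests on a theorem of Weisfeiler, as does \cite[Theorem 1.2]{LeeB}, and hence on the classification of finite simple groups. Its proof in Section \ref{Sec4} is independent of Sections \ref{Sec2} and \ref{Sec3}.

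\section{Preliminaries} \label{Sec2}

Write $\cL:=\log 2n$. Let $N(X;H)$ be the number of continuous surjections $\varphi:G_\bQ\to H$ with Artin conductor at most $X$. Then $N_n^{\tor}(X;H)\le N(X;H)$ by \cite[Lemma 2.1]{LeeB}.

In Sections \ref{Sec2} and \ref{Sec3}, the group $H$ is irreducible, $n\ge2$ and $\kappa=\kappa(H)$. The definition of $\kappa$ gives
\begin{equation} \label{eq2a}
1/a(H)\le\kappa\quad\text{and}\quad\log(2n|H|)\le\kappa n.
\end{equation}
Fix an $H$-invariant inner product on $\bR^n$, and let $\|\cdot\|$ be the associated Hermitian norm on $\bC^n$.

\subsection{Tuning lattices and their successive minima}

For a surjection $\varphi$, the \emph{tuning lattice} is
$$
\Xi_\varphi:=\{x\in\ol\bZ^n:\sigma(x)=\varphi(\sigma)^{-1}x\text{ for all }\sigma\in G_\bQ\}.
$$
The Galois conjugates of $x\in\Xi_\varphi$ are the vectors $hx$ with $h\in H$. If $c\in H$ is the image of complex conjugation, then $\Xi_\varphi$ lies in the real form $E_c:=\{z\in\bC^n:\ol z=cz\}$ of $\bC^n$.

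For each prime $p\nmid|H|$, fix an element $\tau_p$ of the inertia group at $p$ which topologically generates its tame quotient. Put $g_p:=\varphi(\tau_p)$. The conductor exponent of $\varphi$ at $p$ is $a(g_p)$.

The following facts are established in \cite[Lemmas 2.2 and 2.3, and the proofs of Proposition 2.4 and Lemma 2.5]{LeeB}, using Wood--Yasuda \cite{WY15}.

\begin{lemma} \label{lem2a}
The group $\Xi_\varphi$ is a lattice of rank $n$ in $E_c$. If $\Delta$ is the determinant of a basis, then $\Delta^2$ is a nonzero integer and the covolume of $\Xi_\varphi$ is $\asymp|\Delta|$. Moreover, $\ord_p\Delta=a(g_p)/2$ for $p\nmid|H|$, and $\ord_p\Delta=O(1)$ for $p\mid|H|$.
\end{lemma}

By a \emph{box at $p$} we mean a set
$$
B=\{x\in\ol\bQ_p^n:\ord_p\lambda_i(x)\ge w_i\text{ for }1\le i\le n\}.
$$
Here $w_i\in[0,1]\cap|H|^{-1}\bZ$, and the linear forms $\lambda_i$ are the rows of a matrix in $\GL_n(\mathcal O)$, where $\mathcal O$ is the ring of integers of an unramified extension of $\bQ_p$ of degree $f\le|H|$. We regard these data as part of the box, and put
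$$
\omega(B):=\sum_iw_i\quad\text{and}\quad\nu(B):=f\cdot\#\{hB:h\in H\},
$$
where the translates $hB$ are counted as sets.

\begin{lemma} \label{lem2b}
Let $p\nmid|H|$ and $g_p\ne1$. The $\ol\bZ_p$-span of $\Xi_\varphi$ is a box $B_p$ which depends only on $p$ and $g_p$. It contains $p\bZ^n$ and every vector of $\bZ^n$ fixed by $g_p$. It satisfies
$$
\omega(B_p)=a(g_p)/2\quad\text{and}\quad\log(2n\,\nu(B_p))\le4\kappa\,\omega(B_p).
$$
\end{lemma}

\begin{proof}
Let $o$ be the order of $g_p$, let $\pi^o=p$, and write $\tau_p(\pi)=\zeta\pi$. Since $p\nmid o$, there is a basis $\lambda_1,\ldots,\lambda_n$ of the linear forms over $\bZ_p[\zeta]$ with $\lambda_i\circ g_p^{-1}=\zeta^{j_i}\lambda_i$ and $0\le j_i<o$. Put $w_i=j_i/o$ and let $B_p$ be the resulting box. The eigenvalues of $g_p$ are stable under inversion, so $\sum_iw_i=a(g_p)/2$.

For $x\in\Xi_\varphi$, the number $\lambda_i(x)/\pi^{j_i}$ is fixed by inertia and $\lambda_i(x)$ is integral. Hence $\ord_p\lambda_i(x)\ge w_i$. Thus $\Xi_\varphi\subset B_p$, and it spans $B_p$ because $\ord_p\Delta=\sum_iw_i$. A vector fixed by $g_p$ is killed by each $\lambda_i$ with $w_i>0$, which gives the assertion about $\bZ^n$.

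The set $hB_p$ depends only on $hg_ph^{-1}$. Hence $\nu(B_p)$ is at most $o$ times the size of the conjugacy class of $g_p$. Every power and every conjugate $g$ of $g_p$ has $a(g)\le a(g_p)$, so $\log(2n\,\nu(B_p))\le2\kappa\,a(g_p)$.
\end{proof}

The ring of integers of a field of degree $n$ and discriminant $D$ has successive minima $O(|D|^{1/n})$ by \cite[Theorem 3.1]{BSTTTZ}. We need an analogue for all irreducible rational representations.

\begin{proposition} \label{prop2c}
If $\varphi$ has conductor at most $X$, then every successive minimum of $\Xi_\varphi$ is $\gg1$ and $\ll X^{4/n}$.
\end{proposition}

\begin{proof}
The lower bound holds because the coordinates of $x\in\Xi_\varphi$ are algebraic integers and all conjugates of $x$ have the same length.

Let $v$ be a shortest nonzero vector of $\bZ^n$. For $g\in H$, let $\Pi$ be the orthogonal projection onto the image of $g-1$. It is given by an element of $\bQ[H]$. The average of $h^{-1}\Pi h$ over $h\in H$ is central, and by \eqref{eq1b} it acts on every constituent of $V_\bC$ as the scalar $a(g)/n$. If $ghv\ne hv$, then $\|v\|\le\|(g-1)hv\|\le2\|\Pi hv\|$. Squaring and summing over $h$, we obtain
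\begin{equation} \label{eq2b}
\#\{h\in H:ghv\ne hv\}\le\frac{4a(g)}{n}|H|.
\end{equation}

Let $y$ be a nonzero linear form on $\bC^n$ with $y(\Xi_\varphi)\subset\bZ$. Then $\Delta y$ has coefficients in $\ol\bZ$, and $\sigma(y)=y\circ\varphi(\sigma)$. The numbers $y(hv)$ are therefore the conjugates of $y(v)$. They are nonzero because the orbit of $v$ spans $V$. So $\prod_{h\in H}y(hv)$ is a nonzero rational number.

If $p\nmid|H|$ and $g_p\ne1$, then Lemma \ref{lem2b} gives $\ord_py(hv)\ge-1$, and $\ord_py(hv)\ge0$ when $g_p$ fixes $hv$. At the other primes we use $\ord_py(hv)\ge-\ord_p\Delta$. By \eqref{eq2b} and Lemma \ref{lem2a},
$$
\|y\|^{|H|}\gg\Bigl|\prod_{h\in H}y(hv)\Bigr|\gg\prod_{p\nmid|H|}p^{-4a(g_p)|H|/n}\ge X^{-4|H|/n}.
$$
Thus the first minimum of the dual lattice is $\gg X^{-4/n}$. Mahler's transference theorem \cite[Chapter VIII]{Cas59} completes the proof.
\end{proof}

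\subsection{Balanced sublattices}

The argument of Section \ref{Sec3} needs a basis whose vectors all have the length predicted by the covolume. We arrange this with a congruence condition at one extra prime, chosen by the averaging argument of Minkowski--Hlawka.

\begin{proposition} \label{prop2d}
Suppose that $X$ is large and $N(X;H)>0$. There are a set $\cF$ of surjections $G_\bQ\to H$, an element $c\in H$ with $c^2=1$, a finite set of primes $\Sigma$, and boxes $B_p$ for $p\in\Sigma$, with the following properties. Write $\omega_p=\omega(B_p)$, $\nu_p=\nu(B_p)$ and
$$
T:=\prod_{p\in\Sigma}p^{\omega_p/n}.
$$
\begin{enumerate}
\item $N(X;H)\ll X^{2\kappa}|\cF|$ and $T\ll X^{8/n}$.
\item For $p\in\Sigma$, we have $\omega_p\ge1/2$ and $\log(2n\nu_p)\le6\kappa\omega_p$.
\item For $\varphi\in\cF$, there is a lattice $\Lambda_\varphi\subset\Xi_\varphi\subset E_c$ of rank $n$ which lies in every $B_p$ and has a basis of vectors of length $\ll T$.
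\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma_0$ be the set of primes $p\nmid|H|$ with $g_p\ne1$. Their product is at most $X^{1/a(H)}$. By the divisor bound and \eqref{eq2a}, there are $\ll X^{2/a(H)}\le X^{2\kappa}$ possibilities for $\Sigma_0$, the elements $g_p$, and $c$. Fix the most frequent one. For $p\in\Sigma_0$, take $B_p$ from Lemma \ref{lem2b}.

Choose a prime $q\notin\Sigma_0$ with $q\nmid|H|$ and $X^{15/n}\le q\le2X^{15/n}$. This is possible because $\Sigma_0$ contains only $O(1)$ primes of this size. Among the remaining $\varphi$, keep those with the most frequent image of Frobenius at $q$. They all have the same restriction to $G_{\bQ_q}$, so they define the same module
$$
M:=\{x\in\ol\bZ_q^n:\sigma(x)=\varphi(\sigma)^{-1}x\text{ for all }\sigma\in G_{\bQ_q}\}.
$$
Since $\ord_q\Delta=0$, a basis of $\Xi_\varphi$ is a $\ol\bZ_q$-basis of $\ol\bZ_q^n$, and hence a $\bZ_q$-basis of $M$. So $\Xi_\varphi/q\Xi_\varphi=M/qM$.

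Put $s=\lfloor n/2\rfloor$, so that $n/3\le s\le n/2$. Choose a subspace of codimension $s$ in $M/qM$ uniformly at random, and let $\Lambda_\varphi$ be its preimage in $\Xi_\varphi$. Let $D$ be the covolume of $\Xi_\varphi$, and put $R=\eta(Dq^s)^{1/n}$ for a small constant $\eta>0$. By Proposition \ref{prop2c}, for large $X$ the radius $R$ exceeds the last minimum of $\Xi_\varphi$ and is less than the first minimum of $q\Xi_\varphi$. Thus $\Xi_\varphi$ has $\ll R^n/D=\eta^nq^s$ nonzero vectors of length at most $R$, and each lies in $\Lambda_\varphi$ with probability at most $q^{-s}$.

For small $\eta$, it follows that the first minimum of $\Lambda_\varphi$ exceeds $R$ with probability at least $1/2$. Hence one subspace has this property for at least half of the $\varphi$. Let $\cF$ be the set of these. By Minkowski's second theorem, $\Lambda_\varphi$ has a basis of vectors of length $\ll(Dq^s)^{1/n}$ for each $\varphi\in\cF$.

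Finally, take coordinates with respect to a basis of $M$ adapted to the chosen subspace. They define a box $B_q$ containing every $\Lambda_\varphi$, with $s$ weights equal to $1$ and the others equal to $0$. Since $\nu_q\le|H|^2$, \eqref{eq2a} gives $\log(2n\nu_q)\le2\kappa n\le6\kappa\omega_q$. Put $\Sigma=\Sigma_0\cup\{q\}$. Then $T^n\asymp Dq^s\ll X^8$ by Lemma \ref{lem2a}, and all the assertions follow.
\end{proof}

\subsection{Monomials and algebraic sets}

As $k\to\infty$, the exponent vectors of the monomials of degree at most $k$ in $d$ variables, divided by $k$, equidistribute in a simplex. We use the next lemma to count monomials of unusually small weight.

\begin{lemma} \label{lem2e}
Let $z$ be uniformly distributed in $\{z\in\bR_{\ge0}^d:\sum_iz_i\le1\}$. Let $w_1,\ldots,w_d\in[0,1]$ have sum $\Omega\ge1/2$. Then for $t\ge1$,
$$
\Pr\Bigl(\sum_iw_iz_i\le\frac{\Omega-3\sqrt{\Omega t}}{d}\Bigr)\le2\exp(-t).
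$$
Also, $\Pr(\sum_iz_i\le1-t/d)\le\exp(-t)$ for $0\le t\le d$.
\end{lemma}

\begin{proof}
Write $z_i=Y_i/Y$, where $Y_0,\ldots,Y_d$ are independent exponential variables of mean $1$ and $Y$ is their sum. Then $Y$ is independent of $z$, and $\Pr(Y\le d+1)\ge1/2$. For $u\ge0$, the expectation of $\exp(u(1-Y_i))$ is $\exp(u)/(1+u)\le\exp(u^2/2)$. Since $\sum_iw_i^2\le\Omega$, Chernoff's bound gives
$$
\frac12\Pr\Bigl(\sum_iw_iz_i\le\frac{\Omega-\sqrt{2\Omega t}}{d+1}\Bigr)\le\Pr\Bigl(\sum_iw_iY_i\le\Omega-\sqrt{2\Omega t}\Bigr)\le\exp(-t).
$$
The first claim follows because $\Omega/(d+1)\ge(\Omega-1)/d$ and $1\le\sqrt{2\Omega t}$. The second probability equals $(1-t/d)^d$.
\end{proof}

We also need two standard estimates. The first is \cite[Corollary 5.7]{YC04}. The second is the trivial bound for integer points on a variety of bounded degree, applied to the Zariski closure of $F(Z)$.

\begin{lemma} \label{lem2f}
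Let $Z\subset\bC^d$ be an algebraic set of dimension at most $j$, defined by polynomials of degree at most $k$.
\begin{enumerate}
\item Let $E$ be a real form of $\bC^d$ with a Euclidean norm, and let $0<\varepsilon\le1$. Every subset of $Z\cap E$ of diameter at most $R$ is a union of $O_{d,k}(\varepsilon^{-j})$ sets of diameter at most $\varepsilon R$.
\item Let $F:\bC^d\to\bC^d$ be a polynomial map of degree at most $e$, and let $R\ge1$. Then $F(Z)$ contains $O_{d,k,e}(R^j)$ points of $\bZ^d\cap[-R,R]^d$.
\end{enumerate}
\end{lemma}

\section{The general upper bound} \label{Sec3}

Retain the notation of Proposition \ref{prop2d}. Let $r$, $e$ and $F=(F_1,\ldots,F_d)$ be as in Theorem \ref{thm1c}(2), where $d:=rn$. For $\varphi\in\cF$, the lattice $\Lambda_\varphi^r$ has a basis $\xi_1,\ldots,\xi_d$ of vectors of length $\ll T$, and this is also a $\bC$-basis of $\bC^d$. The Jacobian determinant of $F$ has degree at most $de$, so it cannot vanish at all points $\sum_ij_i\xi_i$ with integers $0\le j_i\le de$. We may therefore choose
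$$
x_\varphi\in\Lambda_\varphi^r\quad\text{with}\quad\|x_\varphi\|\ll T\quad\text{and}\quad\det dF(x_\varphi)\ne0.
$$
If $h\in H$ fixes $x_\varphi$, then $dF(x_\varphi)\circ h=dF(x_\varphi)$, so $h=1$. Hence the relation $\sigma(x_\varphi)=\varphi(\sigma)^{-1}x_\varphi$ recovers $\varphi$ from $x_\varphi$. It remains to count the points $x_\varphi$.

Put
$$
t_\infty:=\log(8d|H|),\qquad t_p:=\log(6d\nu_p)\quad(p\in\Sigma),\qquad m_0:=\max\{72,\lceil4t_\infty+4\rceil\}.
$$
Since $r\le C\cL^2$, we have $m_0\le C\kappa n$ by \eqref{eq2a}, and $t_p\le C\kappa\omega_p$ by Proposition \ref{prop2d}(2). Also $r\omega_pt_p\ge1/2$, so $1+3\sqrt{r\omega_pt_p}\le C\sqrt{r\kappa}\,\omega_p$. As $T^n\ll X^8$, there is an absolute constant $C_0>0$ such that
\begin{equation} \label{eq3a}
\prod_{p\in\Sigma}p^{1+3\sqrt{r\omega_pt_p}}\ll X^{\theta/5},\qquad\text{where }\theta:=C_0\sqrt{r\kappa}.
\end{equation}

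\begin{proposition} \label{prop3a}
There is an integer $k$, depending only on $H$, such that the following holds for large $X$. Let $m_0\le m\le d$, and let $S\subset\{x_\varphi:\varphi\in\cF\}$ have diameter at most $X^{-\theta/m}T$. Then $S$ lies in an algebraic set of dimension at most $m-1$ defined by polynomials of degree at most $k$.
\end{proposition}

\begin{proof}
We may assume that $S$ is nonempty. Fix $x_0\in S$ and put $\delta=X^{-\theta/m}$. We will show that, for any $m$ of the $d$ coordinates, some nonzero polynomial of degree at most $k$ in those coordinates vanishes on $S$. This suffices, because on an irreducible variety of dimension at least $m$ some $m$ coordinates are algebraically independent. To simplify notation, we take the first $m$ coordinates.

\smallskip
\noindent\emph{Step 1: the choice of $k$.} Let $K$ be the number of monomials of degree at most $k$ in $d$ variables. Put
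$$
J:=k\Bigl(1-\frac m{2d}\Bigr)\quad\text{and}\quad\mu_p:=\frac{r\omega_p-3\sqrt{r\omega_pt_p}}{d}\le1.
$$
Call a monomial \emph{admissible} if its degree is at most $k$ and its degree in the last $d-m$ variables is at most $J$.

The set $B_p^r$ is defined by $d$ linear forms, whose weights $w_1,\ldots,w_d$ have sum $r\omega_p$. The \emph{weight} of the monomial with exponent vector $\alpha$ in these forms is $\sum_iw_i\alpha_i$. By Lemma \ref{lem2e}, the following hold for large $k$.
\begin{itemize}
\item At least $K/2$ monomials are admissible. Here we apply the lemma to the indicator function of the first $m$ variables with $t=2$, and use $3\sqrt{2m}\le m/2$.
\item For each $p\in\Sigma$, at most $3\exp(-t_p)K=K/(2d\nu_p)$ monomials of degree at most $k$ have weight at most $k\mu_p$.
\item At most $2\exp(-t_\infty)K=K/(4d|H|)$ monomials have degree at most $k(1-t_\infty/d)$.
\end{itemize}
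For a given $H$, there are only finitely many possibilities for $m$, the weights and $\nu_p$. So $k$ can be chosen to depend only on $H$.

\smallskip
\noindent\emph{Step 2: the auxiliary polynomial.} For each $p\in\Sigma$ and each of the distinct translates of $B_p$, choose $h\in H$ such that the translate is $hB_p$. We use the forms $\lambda_i\circ h^{-1}$ on each of the $r$ factors as coordinates for $(hB_p)^r$.

We claim that there are a number
\begin{equation} \label{eq3b}
A\ll\Bigl(\delta^{-1}\prod_{p\in\Sigma}p\Bigr)^{k/d}
\end{equation}
and a nonzero integer combination $P$ of admissible monomials, with coefficients of absolute value at most $A$, satisfying the following conditions.
\begin{enumerate}
\item[(a)] For every $p\in\Sigma$, in each of the above coordinate systems, the coefficient in $P$ of each monomial of weight at most $k\mu_p$ is divisible by $p^k$.
\item[(b)] For every $h\in H$, write $P(hx_0+Tu)=\sum_\alpha c_{h,\alpha}u^\alpha$. Then $|c_{h,\alpha}|\le AT^k\delta^k$ whenever $|\alpha|\le k(1-t_\infty/d)$.
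\end{enumerate}
Indeed, there are at least $A^{K/2}$ combinations with integer coefficients in $[0,A]$. For a given $p$, the coefficients in (a) lie in the ring $\mathcal O$ attached to $B_p$. By Step 1 and the definition of $\nu_p$, they have at most $p^{kK/(2d)}$ possible systems of residues modulo $p^k$.

Each $c_{h,\alpha}$ is $O(AT^k)$, so it lies in one of $O(\delta^{-2k})$ squares of diameter $AT^k\delta^k$. Condition (b) involves at most $K/(4d)$ of these coefficients. The total number of systems of residues and squares is therefore
$$
\ll\Bigl(\delta^{-1}\prod_{p\in\Sigma}p\Bigr)^{kK/(2d)}.
$$
For a suitable $A$ satisfying \eqref{eq3b}, two different combinations give the same system. Their difference is the required $P$.

\smallskip
\noindent\emph{Step 3: vanishing to high order.} Let $x=x_\varphi\in S$, and let $\xi_1,\ldots,\xi_d$ be the chosen basis of $\Lambda_\varphi^r$. Fix a multi-index $\beta$ with $|\beta|\le J$. For $h\in H$, let $\gamma_h$ be the coefficient of $y^\beta$ in
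$$
P(hx+y_1h\xi_1+\cdots+y_dh\xi_d).
$$
The $\gamma_h$ are the Galois conjugates of the algebraic integer $\gamma_1$. Suppose that $\gamma_1\ne0$.

Let $p\in\Sigma$. The vectors $hx$ and $h\xi_i$ lie in $(hB_p)^r$. Expand $P$ in the coordinates chosen for this translate. A monomial of weight greater than $k\mu_p$ contributes a term of valuation greater than $k\mu_p$ to $\gamma_h$. By (a), every other monomial contributes a term of valuation at least $k\ge k\mu_p$. So $\ord_p\gamma_h\ge k\mu_p$ for all $h$. Since $\prod_h\gamma_h$ is a nonzero rational integer, the definition of $T$ gives
\begin{equation} \label{eq3c}
\max_h|\gamma_h|\ge\prod_{p\in\Sigma}p^{k\mu_p}=T^k\prod_{p\in\Sigma}p^{-3k\sqrt{r\omega_pt_p}/d}.
\end{equation}

For an upper bound, substitute $u=h(x-x_0)/T+\sum_iy_ih\xi_i/T$ in the expansion in (b). The constant term of $u$ is $O(\delta)$, and its other coefficients are $O(1)$. So the term $c_{h,\alpha}u^\alpha$ contributes $O(|c_{h,\alpha}|\delta^{|\alpha|-|\beta|})$ to $\gamma_h$ if $|\alpha|\ge|\beta|$, and nothing otherwise. We use (b) for $|\alpha|\le k(1-t_\infty/d)$, and $c_{h,\alpha}\ll AT^k$ for the other $\alpha$. This gives
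\begin{equation} \label{eq3d}
|\gamma_h|\ll AT^k\delta^{k(1-t_\infty/d)-J}=AT^k\delta^{k(m/2-t_\infty)/d}.
\end{equation}

The factors $T^k$ in \eqref{eq3c} and \eqref{eq3d} cancel. By \eqref{eq3b} and \eqref{eq3a}, we obtain
$$
\delta^{-(m/2-t_\infty-1)}\ll\prod_{p\in\Sigma}p^{1+3\sqrt{r\omega_pt_p}}\ll X^{\theta/5}.
$$
Since $m\ge m_0$, the left side is at least $\delta^{-m/4}=X^{\theta/4}$. This is impossible for large $X$, so $\gamma_1=0$. The $\xi_i$ span $\bC^d$, and hence every partial derivative of $P$ of order at most $J$ vanishes on $S$.

\smallskip
\noindent\emph{Step 4: removing the other variables.} Write $P=\sum_\beta P_\beta z^\beta$, where $z$ denotes the last $d-m$ variables and each $P_\beta$ is a polynomial in the first $m$. Choose $\beta$ with $P_\beta\ne0$ and $|\beta|$ maximal. Then $|\beta|\le J$ by admissibility, and $\partial_z^\beta P=\beta!\,P_\beta$. By Step 3, $P_\beta$ vanishes on $S$.
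\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1d}]
If $n=1$, we are counting quadratic fields and $\kappa=\log4$, so the result is clear. Let $n\ge2$. We may assume that $N(X;H)>0$. We claim that the points $x_\varphi$ lie in
\begin{equation} \label{eq3e}
\ll X^{\theta(1+\log d)}
\end{equation}
algebraic sets of dimension less than $m_0$, each defined by polynomials of degree $O(1)$. If $d<m_0$, the single set $\bC^d$ will do.

Otherwise, put $\delta_m=X^{-\theta/m}$. The points lie in a ball of radius $O(T)$ in the real form $E_c^r$, so they can be divided into $\ll\delta_d^{-d}=X^\theta$ sets of diameter at most $\delta_dT$. Suppose that $m_0<m\le d$. By Proposition \ref{prop3a} and Lemma \ref{lem2f}(1), any set of these points with diameter at most $\delta_mT$ can be divided into
$$
\ll(\delta_m/\delta_{m-1})^{m-1}=X^{\theta/m}
$$
sets of diameter at most $\delta_{m-1}T$. Apply this for $m=d,d-1,\ldots,m_0+1$, and then apply Proposition \ref{prop3a} with $m=m_0$. This proves \eqref{eq3e}.

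The coordinates of $F(x_\varphi)$ are algebraic integers, and they are Galois invariant because $F$ is $H$-invariant. So $F(x_\varphi)$ is a point of $\bZ^d$ of size $\ll T^e$. By Lemma \ref{lem2f}(2), each of the sets in \eqref{eq3e} gives
$$
\ll T^{em_0}\ll X^{Ce\kappa}
$$
values of $F(x_\varphi)$. The point $x_\varphi$ is isolated in its fiber of $F$, so by B\'ezout's theorem each value arises from $O(1)$ points. Proposition \ref{prop2d}(1) now gives
$$
N(X;H)\ll X^{2\kappa+\theta(1+\log d)+Ce\kappa}.
$$
Finally, $\theta\le C\cL\sqrt\kappa$, $1+\log d\le C\cL$ and $e\le C\cL^2$.
\end{proof}

\section{Finite linear groups} \label{Sec4}

We now prove Theorem \ref{thm1c}. Let $H$ be irreducible, and let $W=\Ind_{H_1}^HW_1$ and $\Gamma\le\GL(W_1)$ be as in Section \ref{Sub12}. Put $u=\dim W_1$ and $k_0=\lceil2\log_2(2n)\rceil$. For a finite set $I$, write $\Alt(I)$ for its alternating group.

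\begin{lemma} \label{lem4a}
The group $\Gamma$ has a normal subgroup $N=A_{m_1}\times\cdots\times A_{m_t}$, with $t\ge0$ and all $m_i\ge10$, such that
$$
[\Gamma:N]\le\exp(C\cL^2),\qquad t\le\cL,\qquad\sum_i\log m_i\le2\cL,\qquad\sum_im_i\le2n.
$$
Moreover, $W_1$ has a nonzero vector fixed by a subgroup $\prod_i\Alt(I_i)$, where $I_i\subset\{1,\ldots,m_i\}$ and $|I_i|\ge m_i-k_0$.
\end{lemma}

\begin{proof}
Weisfeiler's theorem \cite[Theorem 1.3]{Wei12}, in the form given in \cite[Lemma 3.2]{LeeB}, provides a normal subgroup $N$ of this shape with $[\Gamma:Z(\Gamma)N]\le u^{2\log_2u+5}$. The center is generated by a root of unity which is an eigenvalue of a rational $n\times n$ matrix, so $|Z(\Gamma)|\le2n^2$. This bounds $[\Gamma:N]$.

By Clifford's theorem and primitivity, $W_1|_N$ is a multiple of $X_1\boxtimes\cdots\boxtimes X_t$, where each $X_i$ is irreducible and nontrivial. As $\dim X_i\ge m_i-1$, we have $\prod_i(m_i-1)\le n$. This gives the other three inequalities.

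The proof of \cite[Lemma 3.1]{LeeB} shows that $X_i$ has a nonzero vector fixed by the even part of a Young subgroup of type $\mu\vdash m_i$, where $2^{m_i-\mu_1}\le(2\dim X_i)^2$. Take $I_i$ to be its largest block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1c}(1)]
Write $\rho(\gamma)=\rank(\gamma-1)$ for $\gamma\in\Gamma$, and let $b$ be the minimum of $\rho$ on $\Gamma\setminus\{1\}$. The function $\rho$ is subadditive, and invariant under conjugation and inversion. We first prove that
\begin{equation} \label{eq4a}
\#\{\gamma\in\Gamma:\rho(\gamma)\le j\}\le\exp(C\cL^2j/b)\qquad(j\ge b).
\end{equation}

Let $N$ act on the disjoint union of the sets $\{1,\ldots,m_i\}$, and let $1\ne g\in N$ move $s$ points. Taking alternate points of each cycle gives a set $I$ of at least $s/3$ points with $gI\cap I=\emptyset$. Choose $f\ge s/9-t$ disjoint $3$-cycles $y_1,\ldots,y_f\in N$ supported in $I$. The commutators $z_i=gy_ig^{-1}y_i^{-1}$ have order $3$ and disjoint supports, so they generate a group $Y\cong(\bZ/3\bZ)^f$. Each element of $Y$ has the form $gyg^{-1}y^{-1}$, so $\rho\le2\rho(g)$ on $Y$. The average of $\rho$ over $Y$ is $\frac23\codim W_1^Y$. Hence $\codim W_1^Y\le3\rho(g)$.

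For each $i$, a product of two transpositions in the support of $z_i$ inverts $z_i$ and commutes with the other generators. Suppose that a character of $Y$ occurs in $W_1$ and is nontrivial on exactly $l$ generators. Then at least $2^l$ distinct characters occur, so $l\le\log_2n$. It follows that
$$
fb\le\sum_i\rho(z_i)\le(\log_2n)\codim W_1^Y\le3\rho(g)\log_2n.
$$
Since $t\le\cL$ and $\rho(g)\ge b$, we obtain $s\le C\cL\rho(g)/b$.

At most $(2n)^{2s}$ elements of $N$ move at most $s$ points. Two elements with $\rho\le j$ in the same coset of $N$ differ by an element of $N$ with $\rho\le2j$. Together with the bound for $[\Gamma:N]$, this proves \eqref{eq4a}.

Next, $H$ acts faithfully on $W$, which is a sum of at most $n$ blocks, each identified with $W_1$. An element $h\in H$ is given by a permutation of the blocks and an element $\gamma_i\in\Gamma$ for each block. Suppose that $h-1$ has rank at most $j$ on $W$. For each block which is not fixed pointwise, put $j_i=u$ if the block is moved, and $j_i=\rho(\gamma_i)$ otherwise. Then $b\le j_i\le n$ and $\rho(\gamma_i)\le j_i$. A cycle of $l\ge2$ blocks contributes at least $(l-1)u\ge lu/2$ to the rank, so $\sum_ij_i\le2j$.

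There are thus at most $2j/b$ such blocks. We specify $h$ by listing, for each of them, its index, its image, $j_i$ and $\gamma_i$. By \eqref{eq4a}, the number of possible $h$ is at most
$$
(n^3+1)^{2j/b}\exp(C\cL^2j/b)\le\exp(C\cL^2j/b).
$$
If some $h\ne1$ has rank $j$, then $j\ge b/2$, so the factor $2n$ in the definition of $\kappa(H)$ can be absorbed in this bound. By \eqref{eq1b}, we conclude that $\kappa(H)\le C\cL^2\dim W/(nb)$. For the best choice of $H_1$ and $W_1$, this is the assertion.
\end{proof}

For part (2) we need a variant of the small orbit theorem \cite[Theorem 1.2]{LeeB}, in which the points of the orbit are also far apart.

\begin{lemma} \label{lem4b}
Give $V_\bR$ an $H$-invariant inner product. For some $j\ge1$, there is an $H$-orbit $O$ of unit vectors which spans $V_\bR^j$, has $|O|\le\exp(C\cL^2)$, and satisfies $\|v-v'\|\ge1/2$ for all distinct $v,v'\in O$.
\end{lemma}

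\begin{proof}
Call an index $i$ \emph{large} if $m_i\ge3k_0+2$. Let $\cS$ be the set of subgroups $\prod_{i\text{ large}}\Alt(I_i)$ of $N$ with $|I_i|\ge m_i-k_0$. It is stable under conjugation by $\Gamma$, because isomorphisms between the factors of $N$ come from bijections of the underlying sets. By Lemma \ref{lem4a}, every $S\in\cS$ satisfies
$$
[\Gamma:S]\le[\Gamma:N]\prod_im_i^{3k_0+2}\le\exp(C\cL^2).
$$

Let $S,S'\in\cS$ be defined by the sets $I_i$ and $I_i'$, and let $S''\in\cS$ be defined by the unions $I_i\cup I_i'$. We claim that $S''=SS'S$. It is enough to treat one factor. Let $\sigma\in\Alt(I\cup I')$ and put $D=I'\setminus I$, so that $|D|\le k_0\le|I\cap I'|-2$. Choose $s\in\Alt(I)$ which maps $\sigma(D)\cap I$ into $I\cap I'$. Then $s\sigma(D)\subset I'$, so there is $s'\in\Alt(I')$ such that $s's\sigma$ fixes $D$ pointwise. Thus $s's\sigma\in\Alt(I)$, which proves the claim.

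Let $V_1$ be the irreducible rational representation of $\Gamma$ whose complexification contains $W_1$. Choose a $\Gamma$-stable lattice and a $\Gamma$-invariant inner product on it. By Lemma \ref{lem4a}, some $S\in\cS$ has $V_1^S\ne0$. Take $S$ maximal with this property, and let $v$ be a shortest nonzero lattice vector in $V_1^S$. Scale the inner product so that $\|v\|=1$.

Suppose that $\gamma\in\Gamma$ and $\|\gamma v-v\|<1/2$. The group $S'=\gamma S\gamma^{-1}$ fixes $\gamma v$, so its elements move $v$ by less than $1$. Since $S$ fixes $v$, the same holds for the elements of $S''=SS'S$. The average of $v$ over $S''$ is therefore a nonzero fixed vector. By maximality $S''=S$, so $S'=S$. Now $\gamma v-v$ is a lattice vector in $V_1^S$ which is shorter than $v$, and so $\gamma v=v$.

Let $O$ be the $H$-orbit of $v$ in $\Ind_{H_1}^HV_1$, where the blocks are taken to be orthogonal. It spans this space, its points are $1/2$-separated, and $|O|\le n[\Gamma:S]$. Every complex constituent of $\Ind_{H_1}^HV_1$ is a Galois conjugate of $W$, so this representation is isomorphic to $V^j$ for some $j$. Over $\bR$, the isomorphism can be chosen to be an isometry.
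\end{proof}

As in \cite{LOT22}, we obtain a nonzero Jacobian from an interpolation problem. Here we solve that problem by a random projection, following Johnson--Lindenstrauss \cite{JL84}.

\begin{proof}[Proof of Theorem \ref{thm1c}(2)]
Let $O\subset V_\bR^j$ be as in Lemma \ref{lem4b}. For $v\in V_\bR^j$ and $x\in V_\bR^r$, put
$$
v\cdot x:=(\langle v_l,x_i\rangle)_{l,i}\in\bR^{jr}.
$$
If $x$ is a standard Gaussian vector and $v\ne0$, then $\|v\cdot x\|^2/\|v\|^2$ is a convex combination of $\chi^2$ variables with $r$ degrees of freedom. By convexity, it satisfies the Chernoff bounds for one such variable. So it lies in $[r/2,2r]$ with probability at least $1-2\exp(-r/C)$.

Apply this to all differences of distinct points of $O$, with a suitable $r\le C\log(2|O|)$. After rescaling, we obtain $x\in V_\bR^r$ such that the points $p_v:=v\cdot x$ satisfy
$$
1/64\le\|p_v-p_{v'}\|^2\le1\qquad(v\ne v'\in O).
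$$
Choose a positive integer $e_0\le C\log(2|O|)$ with $(63/64)^{e_0}<1/|O|$. The matrix of values of the polynomials $(1-\|y-p_v\|^2)^{e_0}$ at the points $p_{v'}$ is strictly diagonally dominant, and hence invertible. So there are polynomials $Q_v$ of degree at most $2e_0$ with $Q_v(p_v)=1$ and $Q_v(p_{v'})=0$ for $v'\ne v$.

For any polynomial $P$ on $\bR^{jr}$, the function $x'\mapsto\sum_{v'\in O}P(v'\cdot x')$ is $H$-invariant. Take $P(y)=Q_v(y)^2(y-p_v)_{1,i}$. The differential of this invariant at $x$ is the linear form $x'\mapsto\langle v_1,x_i'\rangle$. As $O$ spans $V_\bR^j$, these forms span the dual of $V_\bR^r$.

Thus the differentials at $x$ of the real invariants of degree at most $e:=4e_0+1$ span the cotangent space. Those invariants are real linear combinations of invariants of degree at most $e$ with integer coefficients. So $rn$ of the latter have independent differentials at $x$.
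\end{proof}

It remains to assemble the results.

\begin{proof}[Proof of Theorem \ref{thm1a}]
If $H$ is irreducible, then Theorems \ref{thm1c}(1) and \ref{thm1d} bound $N(X;H)$ with exponent at most
$$
C\Bigl(\frac{\cL^3}{\sqrt{a^*(H)}}+\frac{\cL^4}{a^*(H)}\Bigr)\le\frac{C\cL^4}{\sqrt{a^*(H)}}.
$$
In general, let $H^{(1)},\ldots,H^{(l)}$ be the images of $H$ in the distinct nontrivial irreducible constituents of $V$, each acting on a stable lattice. By the irreducible case, $N(Y;H^{(i)})\ll Y^\Theta$ for all $i$ and all $Y\ge1$, where $\Theta=C\cL^4/\sqrt{a^*(H)}$. A surjection onto $H$ is determined by the induced surjections onto the $H^{(i)}$, and its conductor is at least the product of their conductors. Dividing these conductors into dyadic ranges, as in the proof of \cite[Theorem 1.3]{LeeB}, gives
\begin{equation*}
N_n^{\tor}(X;H)\le N(X;H)\ll X^\Theta(\log X)^l\ll X^{2\Theta}.\qedhere
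\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1b}]
By Lemma \ref{lem4a}, $\log|\Gamma|\le C\cL^2+m\sum_i\log m_i\le Cm\cL^2$. Let $1\ne\gamma\in\Gamma$. The normal closure of $\gamma$ is generated by at most $\log_2|\Gamma|$ conjugates of $\gamma$, and it fixes no nonzero vector of $W_1$. Hence $\dim W_1\le\rank(\gamma-1)\log_2|\Gamma|$. It follows that $a^*(H)\ge n_1/(Cm\cL^2)$, and Theorem \ref{thm1a} applies.
\end{proof}

\end{document}
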